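\documentclass[prl,letterpaper,twocolumn,tightenlines,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\dm}{\Delta m^2}
\newcommand{\ts}{\sin^2 2\theta}
\newcommand{\eV}{\,\mathrm{eV}^2}
\newcommand{\met}{\,\mathrm{m}}
\newcommand{\sinc}{\operatorname{sinc}}

\begin{document}

\title{Constraining sterile neutrinos with the arcs of a low energy
beta-beam}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sterile neutrino searches proposed for storage rings use the decays in a
straight section, whose length trades event rate against baseline
resolution. We show that a circular ring inside a flat annular detector
improves both. Decays along the whole orbit are used, while relativistic
beaming confines the source seen from each point to about one meter.
With the $^6$He beam at $\gamma=30$ and the $1\,\mathrm{kton}$ target of
the earlier beta-beam proposal, the number of events grows tenfold. For
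resolutions of 3\% in energy and $10\,\mathrm{cm}$ in position, and no
background, the projected 99\% CL sensitivity is
$\ts=(4-7)\cdot10^{-3}$ for $\dm=2-30\eV$, and it stays below $10^{-2}$
up to $50\eV$. From $7$ to $50\eV$ it is below $10^{-2}$ even if the
cross section is an arbitrary function of energy. For $10-50\eV$ this
goes beyond both the KATRIN limit and the reach of IsoDAR@Yemilab.
\end{abstract}

\maketitle

\section{Introduction}

Neutrinos have mass, and the simplest ways to generate it add gauge
singlet fermions to the Standard Model. Theory fixes neither the masses
of these sterile states nor their mixing. Searches have concentrated on
$\dm\sim1\eV$, where several anomalies were reported~\cite{white}, but
the motivation applies equally to larger splittings and to much smaller
angles.

In this work we study $\bar\nu_e$ disappearance at a low energy
beta-beam, described by
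\begin{equation}
\label{eq:prob}
P_{\bar e\bar e}=1-\frac a2\,(1-\cos kL),\quad
a=\ts,\quad k=\frac{\dm}{2E}.
\end{equation}
Our starting point is the proposal of Agarwalla, Huber and
Link~\cite{AHL,Agarwalla}, which reaches $a\simeq10^{-2}$ at 99\% CL for
$\dm=1-10\eV$. It uses a straight section of $10\met$, in which only
2.7\% of the ions decay. Even this short source washes out the
oscillation by $40\eV$. Averaging over the straight is a known
limitation of muon rings as well~\cite{GLW,Winter}. We remove the
straight section and use the arcs as the source.

Present limits at a few $\mathrm{eV}^2$ and below come from reactor
experiments~\cite{reactor}. At larger $\dm$ KATRIN takes over and
excludes mixing above a few percent~\cite{KATRIN}. Among planned
experiments the benchmark is IsoDAR@Yemilab~\cite{IsoDAR}, whose reach
above $10\eV$ is limited by the size of its source. The tagged beam
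nuSCOPE would reach a few times $10^{-2}$ for
$\dm\gtrsim100\eV$~\cite{nuSCOPE}. Facilities of a different class, such
as a $25\,\mathrm{GeV}$ neutrino factory~\cite{GLW}, are discussed with
our results.

\section{Experimental setup}

A detector in the plane of a circular ring of radius $\rho$ receives
neutrinos only from the part of the orbit that points at it. As for
synchrotron light, this part has a length of order $\rho/\gamma$. The
radial position of an event therefore determines its baseline. A
detector that surrounds the ring makes use of the whole orbit without
losing this information. As in Refs.~\cite{LENS,AHL}, the oscillation is
observed inside a single detector.

The tangential flux itself is well known from muon
colliders~\cite{King} and has been proposed for scattering
experiments~\cite{slice,dGT}. We are not aware of an earlier use of it,
with an annular detector, for an oscillation search.

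\subsection{Beta-beam}

We keep the beta-beam~\cite{Zucchelli} of Refs.~\cite{AHL,Agarwalla}.
The ion is $^6$He at $\gamma=30$, with neutrino end point
$Q=3.51\,\mathrm{MeV}$. An injection rate of
$3\cdot10^{12}\,\mathrm{s}^{-1}$ during $8\cdot10^{7}\,\mathrm{s}$ gives
$N_0=2.4\cdot10^{20}$ decays. A field of $5\,\mathrm{T}$ gives
$\rho=56\met$, so that $\rho/\gamma=1.87\met$. Like those authors, we
take the bending to be uniform and neglect the width and divergence of
the beam.

Let $r$ be the distance from the ring axis and $z$ the height above the
ring plane. The length of the tangent to the orbit is
\begin{equation}
\Lambda=\sqrt{r^2-\rho^2}.
\end{equation}
The fiducial volume is an annulus with a wedge-shaped profile,
\begin{equation}
\label{eq:wedge}
\Lambda_1\le\Lambda\le\Lambda_2,\qquad |z|\le\frac{\Lambda}{2\gamma}.
\end{equation}
Since $r\,dr=\Lambda\,d\Lambda$, its volume is
$2\pi(\Lambda_2^3-\Lambda_1^3)/(3\gamma)$. We write
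$D=\Lambda_2-\Lambda_1$ and $\Lambda_c=(\Lambda_1+\Lambda_2)/2$.

\subsection{Event rate calculation}

By symmetry all decay points are equivalent. Consider a neutrino emitted
with elevation $\psi$ and at a horizontal angle $\alpha$ from the
tangent, counted outwards. Put $\xi=\rho\sin\alpha$. After a horizontal
distance $\ell$ it is at $r^2=\rho^2+\ell^2+2\ell\xi$. Hence
\begin{equation}
\label{eq:geo}
\ell=\sqrt{\Lambda^2+\xi^2}-\xi,\quad L=\frac{\ell}{\cos\psi},\quad
z=\ell\tan\psi .
\end{equation}
Let $\phi$ be the flux per decay, energy and solid angle, $n$ the
density of free protons and $\sigma$ the inverse beta decay cross
section. With $d\Omega\,dL=d\alpha\,d\psi\,d\ell$, the un-oscillated
event distribution is exactly
\begin{equation}
\label{eq:exact}
\frac{d^2N}{dE\,d\Lambda}=N_0\,n\,\sigma(E)
\int\frac{\phi\;d\alpha\,d\psi}{\sqrt{1+\xi^2/\Lambda^2}},
\end{equation}
where the integral extends over
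\begin{equation}
\label{eq:accept}
2\gamma\,|\tan\psi|\le\sqrt{1+\xi^2/\Lambda^2}+\xi/\Lambda .
\end{equation}

We expand in $\xi/\Lambda$ and $1/\gamma$. At leading order
$L=\Lambda-\xi$ and $|\gamma\psi|\le1/2$. Because $\phi$ is even in
$\alpha$, the linear term in Eq.~(\ref{eq:accept}) drops out of the
rate. With $\tau^2=\langle\xi^2\rangle$, the remaining corrections
change the rate by a fraction of order $\tau^2/\Lambda^2$ and shift the
mean baseline by an amount of order $\tau^2/\Lambda$. Averaged over the
events these parameters are below 0.4\% and $6\,\mathrm{cm}$ in our
layouts.\footnote{These corrections are fixed by geometry and decay
kinematics. A fit to data would keep them through
Eq.~(\ref{eq:exact}), but they are negligible for a sensitivity
forecast.}

At leading order Eq.~(\ref{eq:exact}) does not depend on $\Lambda$.
\emph{Slices of equal $d\Lambda$ have the same un-oscillated rate and
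the same spectrum, whatever the cross section.}

The angular integrals can be done in closed form. For an allowed decay
\begin{equation}
\phi\propto E\,E^*\,E_e^*\sqrt{E_e^{*2}-m_e^2},
\end{equation}
where $E^*$ and $E_e^*=Q+m_e-E^*$ are the neutrino and electron energies
in the ion frame. Define $y=E/(2\gamma Q)$, $x=\gamma\alpha$,
$u=\gamma\psi$ and $\mu=m_e/Q=0.1456$. For small angles
\begin{equation}
w\equiv1-E^*/Q=1-y\,(1+x^2+u^2).
\end{equation}
We replace the electron factor by $E_e^{*2}-m_e^2/2$, which changes the
phase space integral by 0.6\%. Then, for $w\ge0$,
\begin{equation}
\phi\,dE\,d\Omega=\frac{y}{\pi f_0}\sum_{j=0}^{3}c_jw^j\;dy\,dx\,du,
\end{equation}
with $\sum_jc_jw^j=(1-w)(w^2+2\mu w+\mu^2/2)$ and
$f_0=1/30+\mu/6+\mu^2/6=0.0611$.

At fixed $u$ we have $w=w_0(1-x^2/x_0^2)$, where $w_0=1-y-yu^2$ and
$x_0^2=w_0/y$. Therefore
\begin{equation}
\int w^jdx=2b_jx_0w_0^j,\quad
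\int x^2w^jdx=\frac{2b_jx_0^3w_0^j}{2j+3},
\end{equation}
with $b_j=1,\frac23,\frac{8}{15},\frac{16}{35}$. The substitution
$u=\sqrt{(1-y)/y}\,\sin\eta$ gives $w_0=(1-y)\cos^2\eta$ and leaves the
elementary integrals
\begin{equation}
J_m=\int_0^{\eta_0}\!\cos^m\!\eta\;d\eta,\quad
\sin\eta_0=\min\Big\{1,\frac12\sqrt{\frac{y}{1-y}}\Big\}.
\end{equation}
The accepted spectrum per decay, $h(y)$, and the source length at fixed
energy, $\tau(y)$, follow:
\begin{align}
\label{eq:h}
h&=\frac{4}{\pi f_0}\sum_jc_jb_j(1-y)^{j+1}J_{2j+2},\\
\label{eq:tau}
\tau^2&=\frac{\rho^2}{\gamma^2}\,\frac{4}{\pi f_0\,y\,h}
\sum_j\frac{c_jb_j}{2j+3}(1-y)^{j+2}J_{2j+4}.
\end{align}
The total number of events is
\begin{equation}
\label{eq:N}
N=N_0\,n\,D\int dy\,h\,\sigma .
\end{equation}

We use the cross section of Ref.~\cite{SV} in the form
\begin{equation}
\begin{split}
\sigma&=10^{-43}\,\mathrm{cm}^2\;p_eE_e\,E^{\lambda},\\
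\lambda&=-0.07056+0.02018\ln E-0.001953\ln^3E,
\end{split}
\end{equation}
with $E_e=E-1.293$ and energies in MeV. It reproduces the full result of
that paper to a few per mille below $300\,\mathrm{MeV}$. As in
Refs.~\cite{AHL,Agarwalla}, the efficiency is unity, the threshold is
$25\,\mathrm{MeV}$ ($y=0.12$), and $1\,\mathrm{kton}$ occupies
$1169\,\mathrm{m}^3$. For CH$_2$ this gives
$n=7.35\cdot10^{22}\,\mathrm{cm}^{-3}$.

\begin{table}[t]
\caption{\label{tab:in} Nodes and widths of the midpoint rule used for
all energy integrals. Here $\sigma$ is in $10^{-40}\,\mathrm{cm}^2$,
$\tau$ is in meters, and $p\propto h\sigma\Delta y$ is the fraction of
events. The last three columns are the factors in Eq.~(\ref{eq:Wsig})
for layout~I, with $\dm/\mathrm{eV}^2$ as subscript.}
\begin{ruledtabular}
\begin{tabular}{ccccccccc}
$y$&$\Delta y$&$h$&$\sigma$&$p$&$\tau$&$V^2_{20}$&$v_{20}$&$V^2_{50}$\\
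\hline
0.135&0.03&0.570&0.57&0.006&2.43&0&--&0\\
0.175&0.05&0.655&0.92&0.019&2.02&0&--&0\\
0.225&0.05&0.732&1.42&0.033&1.67&0&--&0\\
0.3&0.1&0.788&2.27&0.115&1.33&0.15&0.50&0\\
0.4&0.1&0.766&3.52&0.173&1.03&0.51&0.54&0.00\\
0.5&0.1&0.656&4.81&0.203&0.82&0.72&0.49&0.11\\
0.6&0.1&0.493&6.11&0.193&0.65&0.83&0.52&0.30\\
0.7&0.1&0.312&7.37&0.147&0.52&0.89&0.47&0.48\\
0.8&0.1&0.151&8.58&0.083&0.40&0.92&0.15&0.61\\
0.9&0.1&0.044&9.73&0.027&0.28&0.94&0.26&0.70\\
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab:in} gives
$\int h\sigma\,dy=1.56\cdot10^{-40}\,\mathrm{cm}^2$. The rms source
length over all events is $0.93\met$, compared with
$10\met/\sqrt{12}=2.9\met$ for the straight section.

\subsection{Choice of the geometry}

The rate is proportional to $D$, whereas the mass grows as
$\Lambda_2^3-\Lambda_1^3$. The detector should thus begin as close to
the ring as shielding allows. We consider two layouts:
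\begin{center}
\begin{tabular}{lcccc}
\hline\hline
&$\Lambda$ [m]&$r-\rho$ [m]&height [m]&mass [kton]\\
\hline
I &15--27&2.0--6.2 &0.5--0.9&0.97\\
II&24--36&4.9--10.6&0.8--1.2&1.96\\
\hline\hline
\end{tabular}
\end{center}
Layout~I has the mass of Refs.~\cite{AHL,Agarwalla}. Layout~II leaves
more room for shielding and is still lighter than the
$2.26\,\mathrm{kton}$ of Ref.~\cite{IsoDAR}. Both have $D=12\met$ and
hence
\begin{equation}
N=3.3\cdot10^6 .
\end{equation}

To compare with the earlier design on the same footing, replace $D$ in
Eq.~(\ref{eq:N}) by its useful fraction times its detector length,
$0.027\times28.7\met$. Set also $\eta_0=\pi/2$, which credits it with
every neutrino emitted in the straight. Then
$\int h\sigma\,dy=2.25\cdot10^{-40}\,\mathrm{cm}^2$ and
$N\le3.1\cdot10^5$. The annulus collects more than ten times as many
events with the same ions and the same target mass.

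\subsection{Detector}

We assume a scintillation detector with a neutrino energy resolution
$\epsilon=3\%$ and a vertex resolution $\delta=10\,\mathrm{cm}$. The
former requires the positron direction to about $10^\circ$, in order to
correct for the neutron recoil. We also give results for the coarser
values $\epsilon=10\%$ and $\delta=0.5\met$ quoted in
Refs.~\cite{AHL,Agarwalla}.

We model the resolution in the usual way, as a Gaussian average of the
phase in Eq.~(\ref{eq:prob}). Its width is $k\Sigma$, and since
$d\Lambda/dr=r/\Lambda$,
\begin{equation}
\Sigma^2=\epsilon^2\Lambda^2+\delta^2\,(1+\rho^2/\Lambda^2).
\end{equation}
We assign to all events the largest value in the detector. This is
$0.85\met$ for layout~I, $1.1\met$ for layout~II, and $2.94\met$ for
layout~I with the coarse resolution.

The distribution of $\xi$ is even, so the mean of $\cos kL$ at given $E$
and $\Lambda$ is
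\begin{equation}
\label{eq:C}
C=V\cos k\Lambda,\qquad
V=\langle\cos k\xi\rangle\,e^{-k^2\Sigma^2/2}.
\end{equation}
The visibility $V$ is controlled by $\tau$ through an inequality of the
Mandelstam--Tamm type~\cite{MT},
\begin{equation}
\label{eq:MT}
\langle\cos k\xi\rangle\ge\cos k\tau\qquad(k\tau\le\pi).
\end{equation}
To see this, note that $\cos\sqrt s$ is convex and decreasing on
$0\le s\le\pi^2$ and ends at $-1$. Its tangent at $s=k^2\tau^2$ thus
lies below it on this interval, and below $-1$ beyond. Averaging over
$s=k^2\xi^2$ gives Eq.~(\ref{eq:MT}). The two sides agree through order
$k^2\tau^2$. We use the right-hand side for $k\tau<\pi/2$ and set $V=0$
otherwise.

Like the earlier forecast, ours is free of background. The following
points would need a technical study.
\begin{itemize}
\item The $^6$Li daughters deposit about $0.2\,\mathrm{kW/m}$ along the
ring, as they do in the racetrack, but our detector is closer to these
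losses. We have not shown that either clearance is sufficient for
shielding.
\item Our masses are fiducial. The wedge is thin and needs an active
buffer to contain the positron energy, which may outweigh it.
\item Reactions on carbon need not be rare at $100\,\mathrm{MeV}$.
Without oscillation they are flat in $\Lambda$, like the signal, so they
cannot produce a radial modulation. They do affect its amplitude and
would have to be modelled.
\end{itemize}
A non-oscillating background with the shape of the signal and $B$ times
its rate weakens all limits by a factor $\sqrt{1+B}$.

\section{Results}

Let $N_i$ be the un-oscillated counts in bins of $E$ and $\Lambda$. We
take them as data and fit them with $N_i(1+\zeta)[1-a(1-C_i)/2]$, with
no prior on $\zeta$. Up to relative corrections of order $a$, the
Poisson $\chi^2$ is
\begin{equation}
\label{eq:chi}
\chi^2=\min_\zeta\sum_iN_i\Big[\zeta-\frac a2(1-C_i)\Big]^2
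\equiv\frac{a^2}{4}\,N\,W .
\end{equation}
The 99\% CL sensitivity (1 dof, $\chi^2=6.63$) is therefore
\begin{equation}
\label{eq:a99}
a_{99}=\sqrt{\frac{26.5}{NW}}=\frac{2.84\cdot10^{-3}}{\sqrt W}.
\end{equation}

We consider two fits. In the first, $\zeta$ is a single free
normalization, and $W=W_N$ is the variance of $C$ over all events. This
assumes less than the 1\% normalization error of
Refs.~\cite{AHL,Agarwalla}. In the second, $\zeta$ is a free function of
energy, in the spirit of the shape errors of Ref.~\cite{GLW}. Then
$W=W_\sigma$ is the variance of $C$ at fixed energy, averaged over the
spectrum. This fit needs no knowledge of the cross section or of the
energy dependence of the efficiency.

Expand $\cos k\Lambda$ into the cosine and sine of
$k(\Lambda-\Lambda_c)$. These are uncorrelated, because $\Lambda$ is
uniformly distributed. With $t=kD$ and $\sinc t=\sin t/t$, the mean and
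the variance of $\cos k\Lambda$ are
\begin{align}
m&=\cos(k\Lambda_c)\,\sinc(t/2),\\
v&=\sin^2(k\Lambda_c)\,\frac{1-\sinc t}{2}\nonumber\\
&\quad+\cos^2(k\Lambda_c)\Big[\frac{1+\sinc t}{2}-\sinc^2\frac t2\Big].
\label{eq:v}
\end{align}
Denoting the average over the event spectrum by a bar, we obtain
\begin{align}
\label{eq:Wsig}
W_\sigma&=\overline{V^2v},\\
\label{eq:WN}
W_N&=W_\sigma+\overline{V^2m^2}-\big(\overline{Vm}\big)^2\ge W_\sigma .
\end{align}
Here $k=\kappa/y$, with
$\kappa=0.01204\,\mathrm{m}^{-1}\times\dm/\mathrm{eV}^2$.

$W_\sigma$ increases with $V^2$. Equation~(\ref{eq:MT}) thus gives a
lower bound on $W_\sigma$, and an upper bound on $a_{99}$ for both fits.
For $t\ge2\pi$ one has $-0.092<\sinc t<0.129$ and $|\sinc(t/2)|<0.218$.
Equation~(\ref{eq:v}) then gives $v>0.40$ for every phase $k\Lambda_c$,
so the sensitivity has no gaps at large $\dm$.

\begin{table}[t]
\caption{\label{tab:res} Sensitivity to $\ts$ at 99\% CL (1 dof), in
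units of $10^{-3}$, with free normalization ($W_N$) and with free cross
section ($W_\sigma$). From $20\eV$ on, our entries are upper bounds
obtained from $W_\sigma$ and hold for both fits. From $40\eV$ on they
use $v>0.40$. The last column is the optimistic estimate of
Eq.~(\ref{eq:iso}).}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
$\dm$&\multicolumn{2}{c}{layout I}&\multicolumn{2}{c}{layout II}
&I, coarse&IsoDAR\\
$[\mathrm{eV}^2]$&$W_N$&$W_\sigma$&$W_N$&$W_\sigma$&$W_N$&ideal\\
\hline
1 &15 &41 &9.4&36 &15 &5.7\\
2 &6.8&18 &5.9&18 &6.9&5.7\\
3 &5.8&12 &6.3&14 &6.0&5.8\\
5 &6.3&9.5&4.9&10 &7.0&6.0\\
7 &5.1&8.2&4.2&7.5&6.0&6.3\\
10&4.4&6.2&4.8&6.6&5.4&7.2\\
15&4.8&5.3&4.7&5.4&7.5&9.7\\
\hline
20&\multicolumn{2}{c}{5.3}&\multicolumn{2}{c}{5.6}&11&15\\
30&\multicolumn{2}{c}{5.9}&\multicolumn{2}{c}{6.5}&20&49\\
40&\multicolumn{2}{c}{7.9}&\multicolumn{2}{c}{9.1}&--&260\\
50&\multicolumn{2}{c}{9.6}&\multicolumn{2}{c}{12}&--&--\\
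70&\multicolumn{2}{c}{14}&\multicolumn{2}{c}{20}&--&--\\
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab:res} shows the sensitivities. No simulation is involved:
each average is a ten-term sum over Table~\ref{tab:in}. For example,
layout~I has $W_\sigma\ge\sum pV^2v=0.29$ at $20\eV$ and
$W_\sigma\ge0.40\sum pV^2=0.088$ at $50\eV$. From the change of the phase
across the bins we estimate the quadrature error of $a_{99}$ at about
5\% or less.

Layout~I reaches $(4-7)\cdot10^{-3}$ from $2$ to $30\eV$. The earlier
design was quoted at about $10^{-2}$ for $1-10\eV$. With our inputs, even
a fully resolved oscillation ($W=1/2$) in its $3.1\cdot10^5$ events
gives $1.3\cdot10^{-2}$. At $10\eV$ the gain is thus a factor of two to
three, and the range in which $10^{-2}$ is reached extends five times
higher in $\dm$. Up to $10\eV$ most of the gain survives the coarse
resolution, so it is due to the geometry. At $1\eV$ layout~I does not
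improve on the quoted value.

At large $\dm$ one can also give up the assumption of a uniform
detector. Let $\zeta$ be the sum of a free function of $E$ and a free
function of $\Lambda$. Since the un-oscillated distribution factorizes,
the two projections in Eq.~(\ref{eq:chi}) are orthogonal apart from the
constant, and $W=W_\sigma-\mathrm{Var}_\Lambda\,\overline C$. Let $q(y)$
be the normalized event spectrum. An integration by parts in the
variable $1/y$ gives $|\overline C|\le T/(\kappa\Lambda)$, where $T$ is
the total variation of $y^2qV$, end points included. Hence
\begin{equation}
W\ge W_\sigma-\frac{T^2}{\kappa^2\Lambda_1\Lambda_2}.
\end{equation}
For layout~I at $20\eV$, Table~\ref{tab:in} gives $T\simeq1.4$, so that
$a_{99}\lesssim6.3\cdot10^{-3}$.

We now compare with other experiments. IsoDAR@Yemilab expects
$1.67\cdot10^6$ events below $15\,\mathrm{MeV}$, and its production point
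has a Gaussian spread of $0.41\met$~\cite{IsoDAR}. We grant it a perfect
detector and give every event the visibility at the end point. Its shape
analysis, which covers many periods above a few $\mathrm{eV}^2$, then
has $W=V^2/2$. Equation~(\ref{eq:chi}) yields
\begin{equation}
\label{eq:iso}
a_{99}=5.6\cdot10^{-3}\,
\exp\Big[\tfrac12\big(0.0693\,\dm/\mathrm{eV}^2\big)^2\Big].
\end{equation}
This is our estimate and it favors IsoDAR. A typical energy of
$9\,\mathrm{MeV}$ would give $1.1\cdot10^{-2}$ already at $10\eV$. Even
so, layout~I is more sensitive by factors of 1.6, 2.8 and 8 at $10$,
$20$ and $30\eV$, with less than half the fiducial mass. Below about
$5\eV$ it has no advantage. In the range $10-50\eV$ our sensitivity is
also several times below the few percent excluded by
KATRIN~\cite{KATRIN}. We know of no oscillation proposal with a sub-GeV
source that does better in this range.

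We do not match the projection for a $25\,\mathrm{GeV}$ neutrino factory
with $2.5\cdot10^{21}$ useful decays per polarity, which reaches
$2\cdot10^{-3}$ or better at 90\% CL (2 dof)~\cite{GLW}. Nor do we claim
an advantage over the final stages of future tritium
experiments~\cite{tritium}.

\section{Conclusions}

The arcs of a storage ring form a short and intense neutrino source when
they are viewed by an annular detector. We have derived the rate, the
source length and the $\chi^2$ for this geometry. With the beam and the
fiducial mass of the earlier low energy beta-beam proposal, it gives ten
times more events from a source three times shorter. The un-oscillated
spectrum is the same at all radii, up to small known corrections, so the
cross section can be left free in the fit.

For a background-free $1\,\mathrm{kton}$ detector with resolutions of
3\% and $10\,\mathrm{cm}$, the 99\% CL sensitivity is
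$\ts=4.4\cdot10^{-3}$ at $10\eV$ and is better than $10^{-2}$ from $2$
to $50\eV$. The upper part of this range is beyond the reach of both
KATRIN's present data and IsoDAR. Shielding, energy containment and
reactions on carbon are the main questions left for a design study.

\begin{thebibliography}{99}
\bibitem{white} M.~A.~Acero {\it et al.}, J.\ Phys.\ G {\bf 51}, 120501
(2024).
\bibitem{AHL} S.~K.~Agarwalla, P.~Huber and J.~M.~Link, JHEP {\bf 01},
071 (2010), arXiv:0907.3145.
\bibitem{Agarwalla} S.~K.~Agarwalla, arXiv:1006.1640.
\bibitem{GLW} C.~Giunti, M.~Laveder and W.~Winter, Phys.\ Rev.\ D
{\bf 80}, 073005 (2009), arXiv:0907.5487.
\bibitem{Winter} W.~Winter, arXiv:1204.2671.
\bibitem{reactor} STEREO Collaboration, Nature {\bf 613}, 257 (2023);
PROSPECT Collaboration, arXiv:2406.10408.
\bibitem{KATRIN} H.~Acharya {\it et al.} (KATRIN), Nature {\bf 648}, 70
(2025), arXiv:2503.18667.
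\bibitem{IsoDAR} J.~Alonso {\it et al.}, Phys.\ Rev.\ D {\bf 105},
052009 (2022), arXiv:2111.09480.
\bibitem{nuSCOPE} A.~Blanchet {\it et al.}, arXiv:2606.14263.
\bibitem{LENS} C.~Grieb, J.~Link and R.~S.~Raghavan, Phys.\ Rev.\ D
{\bf 75}, 093006 (2007).
\bibitem{King} B.~J.~King, arXiv:hep-ex/0005007.
\bibitem{slice} L.~Bojorquez-Lopez {\it et al.}, arXiv:2412.14115.
\bibitem{dGT} A.~de Gouv\^ea and A.~Thompson, arXiv:2505.00152.
\bibitem{Zucchelli} P.~Zucchelli, Phys.\ Lett.\ B {\bf 532}, 166 (2002).
\bibitem{SV} A.~Strumia and F.~Vissani, Phys.\ Lett.\ B {\bf 564}, 42
(2003), arXiv:astro-ph/0302055.
\bibitem{MT} L.~Mandelstam and I.~Tamm, J.\ Phys.\ (USSR) {\bf 9}, 249
(1945).
\bibitem{tritium} Project 8 Collaboration, arXiv:2203.07349; PTOLEMY
Collaboration, arXiv:1902.05508.
\end{thebibliography}

\end{document}
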